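# Two-stage Stochastic Matching without Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Niazadeh and Saberi showed that sampling a first-stage matching from a balancing convex program is $3/4$-competitive for vertex-weighted two-stage matching, and that this ratio is optimal. Their analysis, like the later ones we know of, builds a dual certificate from the Karush–Kuhn–Tucker (KKT) conditions. We give a short proof with no dual variables and no graph decomposition. One alternating-path exchange shows that the sampled matching is a maximum-weight matching for the expected unused weights, and one chain of inequalities then gives the ratio. The proof covers arbitrary weights, every admissible convex function, every rounding scheme, and an adversarial second stage. The same exchange recovers their ratios $1-1/e+1/e^2$ and $0.7613$ against the optimum online policy, without a factor-revealing program or numerical optimization.

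## 1. Introduction

A ride hailing platform that dispatches in batches must assign drivers to the current riders before it knows who will ask next. Each assignment earns something now, but removes a driver whom the next batch may need. Feng, Niazadeh and Saberi (2024), henceforth FNS, isolated this tension in the following problem.

> *Vertex-weighted two-stage matching.* Weighted supply vertices are known at the outset, and demand vertices come in two batches. The first batch is matched irrevocably before the second is seen. The second is then matched to the supply that remains. The objective is the expected total weight of matched supply.

Their main theorem concerns an algorithm that chooses first-stage edge probabilities by minimizing a convex function of the unused supply. It earns $3/4$ of the hindsight optimum while knowing nothing about the second batch. The purpose of this paper is to prove that theorem by an elementary argument.

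### 1.1 Connections to Earlier Analyses

FNS use the KKT conditions to split the first-stage graph into levels with uniformity, monotonicity and saturation properties. They combine the levels with an optimal dual solution of the second stage to build a random dual solution. They then compute its value and check its approximate feasibility on two types of edges. Jin and Ma (2022) and Feng and Niazadeh (2025) adapt this method to advice and to many stages.

The most streamlined analyses we know are those of Niazadeh and Udwani (2026, Section EC.2) and Lindermayr, Megow and Paul (2026). They treat fractional allocations over any number of stages, for particular regularizers, and take the dual certificate directly from the KKT multipliers. This avoids the decomposition. The multipliers, the dual construction, and the value and feasibility checks remain.

### 1.2 Technical Contributions

Let $y_j$ be the probability that supply vertex $j$, of weight $w_j$, is matched in the first stage. Call $c_j=w_j(1-y_j)$ its *residual weight*.

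**A direct proof against optimum offline.** Section 3 shows that the sampled matching always has maximum residual weight. If it did not, we could shift a little probability along an alternating path and improve the convex objective. Comparing the sampled matching with the first-stage part of the hindsight optimum then proves the theorem. Neither step uses a multiplier or a linear programming dual. For the quadratic objective even the alternating path is unnecessary (Remark 1).

**The same inequality against optimum online.** FNS also show that mixing their algorithm with a submodular maximization routine beats $3/4$ against the best online policy. They prove this by successive reductions of a factor-revealing program, which they solve numerically in the weighted case. Section 4 obtains both of their constants by completing squares, and gives a closed form, $1-e/(e^2+4)\approx0.76133$, for the weighted case.

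The algorithms are due to FNS. So are the second-stage estimate (2) below and the use of $1-y+y^2\ge 3/4$. Our contribution is the route from the convex program to these estimates. Appendix A credits the classical ideas behind the exchange step.

## 2. Preliminaries

Let $G=(D_1\cup D_2,S,E)$ be a finite bipartite graph with weights $w_j$ on the supply side $S$. The convex program below divides by $w_j$, so we take $w_j>0$. Vertices of weight zero can be deleted without changing either benchmark. For a vector $u$ on $S$ and a set $T\subseteq S$, write $u(T)=\sum_{j\in T}u_j$. For a matching $M$, write $u(M)$ for the sum of $u_j$ over the supply vertices that $M$ covers.

**Definition 1 (Matching process).** A policy first selects a matching $M_1$ between $D_1$ and $S$. A set $\tilde D_2\subseteq D_2$, independent of $M_1$, is then revealed. The policy selects a matching $M_2$ between $\tilde D_2$ and the supply not covered by $M_1$, and earns $w(M_1)+w(M_2)$.

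In FNS the vertices of $D_2$ appear independently. We allow any distribution of $\tilde D_2$, including a single set chosen by an oblivious adversary.

**Benchmarks.**

1. *Optimum offline*, $\mathrm{OPT}_{\rm off}$, is the expected maximum weight of a matching between $D_1\cup\tilde D_2$ and $S$.
2. *Optimum online*, $\mathrm{OPT}_{\rm on}$, is the largest expected earning of a policy that knows $G$ and the distribution of $\tilde D_2$.

Clearly $\mathrm{OPT}_{\rm on}\le \mathrm{OPT}_{\rm off}$. The competitive ratio $\Gamma(\mathrm{ALG},\mathrm{OPT})$ is the infimum, over instances, of the expected earning of $\mathrm{ALG}$ divided by $\mathrm{OPT}$.

Given $\tilde D_2$, we call $(A,B)$ a *feasible pair* if some matching assigns exactly $A\subseteq S$ to $D_1$ and exactly $B\subseteq S$ to $\tilde D_2$. In particular, $A$ and $B$ are disjoint.

## 3. Optimal Competitive Ratio against Optimum Offline

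The target ratio is set by the following bound of FNS. Appendix B.1 proves it for completeness.

**Proposition 1.** *Every policy has $\Gamma(\mathrm{ALG},\mathrm{OPT}_{\rm off})\le 3/4$, even with equal weights and independent arrivals.*

### 3.1 The balancing algorithm

Let $g$ be differentiable, increasing and strictly convex on $[0,\infty)$. Thus $g'$ is strictly increasing and $g'(0)\ge0$. The program of FNS ranges over the fractional matchings $x$ of $G[D_1,S]$:

$$
\min_x\ \sum_{j\in S}\frac1{w_j}\,g\big(w_j(1-y_j)\big),\qquad\text{where } y_j=\sum_{i}x_{ij}. \tag{$\mathscr P^g$}
$$

> **Algorithm 1** (Weighted-Balanced-Utilization, FNS)
>
> 1. Compute an optimal solution $x^*$ of $\mathscr P^g$.
> 2. Draw a matching $M_1$ with $\Pr[(i,j)\in M_1]=x^*_{ij}$ for every first-stage edge.
> 3. When $\tilde D_2$ is revealed, let $M_2$ be a maximum-weight matching between $\tilde D_2$ and the remaining supply.

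Step 2 is possible because the bipartite matching polytope is integral. Any distribution with these marginals may be used.

**Theorem 1 (FNS).** *For every such $g$ and every fixed $\tilde D_2$, Algorithm 1 earns in expectation at least $3/4$ of the maximum weight of a matching between $D_1\cup\tilde D_2$ and $S$. Consequently,*

$$
\Gamma(\text{Algorithm 1},\mathrm{OPT}_{\rm on})\ \ge\ \Gamma(\text{Algorithm 1},\mathrm{OPT}_{\rm off})\ \ge\ \tfrac34 .
$$

### 3.2 Analysis by a single exchange

From now on, $y_j=\sum_i x^*_{ij}$ is the probability that $M_1$ covers $j$, and $c_j=w_j(1-y_j)\ge0$.

**Lemma 1 (Exchange).** *With probability one, $c(M_1)\ge c(N)$ for every matching $N$ of $G[D_1,S]$.*

*Proof.* Suppose that $\Pr[M_1=M]>0$ and $c(N)>c(M)$. The components of $M\triangle N$ are alternating paths and cycles, and switching $M$ along all of them gives $N$. So switching along some single component gives a matching $M'$ with $c(M')>c(M)$.

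Only the endpoints of a path can change between covered and uncovered. If both endpoints are in $S$, the path has even length, so one is gained and the other is lost. Hence $M'$ gains one supply vertex $j$ and either loses none, with $c_j>0$, or loses one vertex $k$, with $c_j>c_k$.

Move a small probability $\delta$ from $M$ to $M'$. The new edge marginals come from a random matching, so they are feasible for $\mathscr P^g$. The move raises $y_j$ by $\delta$ and, in the second case, lowers $y_k$ by $\delta$. The derivative of the objective at $\delta=0$ is therefore $-g'(c_j)$ or $g'(c_k)-g'(c_j)$. In either case it is negative, contradicting the optimality of $x^*$. $\square$

*Proof of Theorem 1.* Fix $\tilde D_2$ and a feasible pair $(A,B)$. Let $W$ be the expected earning of the algorithm. Taking expectations in Lemma 1 gives

$$
\sum_{j\in S}c_jy_j\ \ge\ c(A). \tag{1}
$$

In the second stage, the algorithm can match every vertex of $B$ that $M_1$ left free. Vertex $j$ is free with probability $1-y_j$, so

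$$
W\ \ge\ \sum_{j\in S}w_jy_j+c(B). \tag{2}
$$

Since $w_jy_j=w_jy_j^2+c_jy_j$, these two inequalities give

$$
W\ \ge\ \sum_{j\in S}w_jy_j^2+c(A)+c(B)\ \ge\ \sum_{j\in A\cup B}w_j\,(y_j^2+1-y_j)\ \ge\ \tfrac34\,w(A\cup B). \tag{3}
$$

Choose $(A,B)$ from a maximum-weight matching to get the first claim. The second follows by averaging over $\tilde D_2$ and using $\mathrm{OPT}_{\rm on}\le\mathrm{OPT}_{\rm off}$. $\square$

**Remark 1 (The quadratic case).** For $g(t)=t^2/2$, the gradient of the objective in $y$ is $-c$. Inequality (1) then says only that moving $y$ toward the indicator vector of $A$ does not decrease the objective to first order. So Lemma 1 is needed only to handle other choices of $g$.

In particular, the quadratic case uses no property of matchings in the first stage. Let the first stage choose from any nonempty family of subsets of $S$, and the second from any downward-closed family. A first-stage distribution minimizing $\sum_j w_j(1-y_j)^2$ satisfies (1)–(3), and so is $3/4$-competitive.

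**Remark 2 (Two further results of FNS).** The middle of (3) gives their refined ratio $\min_j(1-y_j+y_j^2)$.

Their result that the solution does not depend on $g$ also follows. Let $(y,c)$ and $(\bar y,\bar c)$ come from two choices of $g$. Both $y$ and $\bar y$ are marginals of random matchings, so Lemma 1 gives $c\cdot(\bar y-y)\le0$ and $\bar c\cdot(y-\bar y)\le0$. Adding these gives $\sum_jw_j(y_j-\bar y_j)^2\le0$, so $y=\bar y$.

## 4. Competitive Ratios against Optimum Online

### 4.1 The submodular routine

For $U\subseteq S$, let $f(U)$ be the expected maximum weight of a matching between $\tilde D_2$ and $U$. A first-stage matching with supply set $T$, followed by an optimal second stage, earns

$$V(T)=w(T)+f(S\setminus T)$$

in expectation. Call $T$ a *basis* if it is the supply set of a maximum-cardinality matching of $G[D_1,S]$.

An augmenting path adds one vertex $j$ to $T$. This gains $w_j$ in the first stage and loses at most $w_j$ in the second. Hence some basis $A$ has $V(A)=\mathrm{OPT}_{\rm on}$. Fix such an $A$, and put

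$$
a=w(A),\qquad b=f(S\setminus A),\qquad\text{so that }\ \mathrm{OPT}_{\rm on}=a+b .
$$

FNS use the algorithm of Sviridenko, Vondrák and Ward (2017) as a subroutine. Run with accuracy $\varepsilon>0$, it returns a basis $T$ with

$$
\mathbb E[V(T)]\ \ge\ a+(1-1/e)\,b-\varepsilon\,\mathrm{OPT}_{\rm on}. \tag{4}
$$

Appendix B.2 states their theorem and derives (4). This guarantee is all that we use about the subroutine.

### 4.2 Beating three quarters

> **Algorithm 2** (Hedge-and-Greed, FNS)
>
> With probability $\lambda$, run Algorithm 1. Otherwise, match the basis $T$ returned by the subroutine in the first stage, and match optimally in the second.

**Theorem 2.** *The ratio $\Gamma(\text{Algorithm 2},\mathrm{OPT}_{\rm on})$ is at least*

1. *$1-1/e+1/e^2-\varepsilon$ for unit weights, with $\lambda=1/(e-1)$;*
2. *$0.7613$ for arbitrary weights, with $\lambda=0.7$ and $\varepsilon\le10^{-6}$;*
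3. *$1-e/(e^2+4)-\varepsilon$ for arbitrary weights, with $\lambda=8/(e^2+4)$.*

Parts 1 and 2 are the guarantees of FNS, whose statement suppresses the accuracy of the subroutine.

**Overview of the proof.** Up to its accuracy, the subroutine loses only on $b$. We therefore want a version of (3) that loses less on $B$, at the price of losing more on $A$. The next lemma provides it.

**Lemma 2.** *Fix $\tilde D_2$ and a feasible pair $(A,B)$, and let $W$ be the expected earning of Algorithm 1. Then*

$$W\ge(1-\alpha)\,w(A)+(1-\beta)\,w(B)$$

*in each of the following cases:*

- *(i) $\alpha=1/(4\mu)$ and $\beta=\mu/4$, where $0<\mu\le1$;*
- *(ii) $\alpha=t^2$ and $\beta=(1-t)^2$, where $1/2\le t\le1$, all weights equal $1$, and $A$ is a basis.*

*Proof.* (i) By (1), the quantity $\mu\big(c(A)-\sum_jc_jy_j\big)$ is nonpositive. Add it to the right side of (2). The coefficient of $w_j$ becomes

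$$
\begin{cases}
y_j+\mu(1-y_j)^2\ \ge\ 1-\dfrac1{4\mu}, & j\in A,\\[6pt]
1-\mu y_j(1-y_j)\ \ge\ 1-\dfrac\mu4, & j\in B,\\[6pt]
y_j\big(1-\mu(1-y_j)\big)\ \ge\ 0, & \text{otherwise.}
\end{cases}
$$

(ii) Since $A$ is a basis, $\sum_jy_j=\mathbb E|M_1|\le|A|$. Add the nonpositive quantity $(2t-1)\big(\sum_jy_j-|A|\big)$ to the first lower bound in (3), and drop the nonnegative terms with $j\notin A\cup B$. This gives

$$
\begin{aligned}
W&\ \ge\ \sum_{j\in A\cup B}\big(y_j^2-2(1-t)y_j+1\big)-(2t-1)|A|\\
&\ \ge\ \big(1-(1-t)^2\big)\big(|A|+|B|\big)-(2t-1)|A|.
\end{aligned}
$$

The last expression equals $(1-t^2)|A|+\big(1-(1-t)^2\big)|B|$. $\square$

*Proof of Theorem 2.* Let $A$ be the basis from Section 4.1. Let $B$ be the supply set of a maximum-weight matching between $\tilde D_2$ and $S\setminus A$. Then $(A,B)$ is a feasible pair and $\mathbb E[w(B)]=b$.

Average Lemma 2 over $\tilde D_2$ and combine it with (4). Algorithm 2 earns at least

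$$
(1-\lambda\alpha)\,a+\Big(1-\lambda\beta-\frac{1-\lambda}{e}\Big)\,b-\varepsilon\,(a+b).
$$

Its ratio is therefore at least $1-\max\{\lambda\alpha,\ \lambda\beta+(1-\lambda)/e\}-\varepsilon$. The following choices give the three claims.

| Part | $\lambda$ | Case of Lemma 2 | $\lambda\alpha$ | $\lambda\beta+(1-\lambda)/e$ |
|---|---|---|---|---|
| 1 | $1/(e-1)$ | (ii), $t=1-1/e$ | $(e-1)/e^2$ | $(e-1)/e^2$ |
| 2 | $7/10$ | (i), $\mu=11/15$ | $21/88<0.23864$ | $77/600+3/(10e)<0.238698$ |
| 3 | $8/(e^2+4)$ | (i), $\mu=2/e$ | $e/(e^2+4)$ | $e/(e^2+4)$ |

$\square$

## 5. Conclusion

Both supply-efficiency guarantees of FNS need only one consequence of their convex program, namely inequality (1). For quadratic $g$ it is the first-order optimality condition, and for every other $g$ it follows from one alternating path.

**Future directions.** Inequality (2) is linear in the marginals because an optimal second stage can use any surviving part of $B$. With three or more stages, the later decisions must themselves hedge, and correlations in the rounding matter. It would be interesting to know whether an exchange argument can control these correlations for integral matchings.

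## Appendix A. Further Related Work

*Exchange arguments and balanced bases.* The symmetric-difference argument in Lemma 1 goes back to Berge (1957). The lemma holds for every $g$ for a familiar reason: optimal matroid bases depend only on the order of the weights (Edmonds 1971). Local exchange conditions for separable convex objectives on polymatroids are also classical (Fujishige 1980, Groenevelt 1991). We claim no novelty for Lemma 1 as a fact of that theory. Our point is that it replaces both the dual certificate and the FNS decomposition, which extends the matching skeleton of Goel, Kapralov and Khanna (2012).

*Analyses without linear programs.* Goyal and Udwani (2023) compare an online policy with its benchmark resource by resource, without an LP relaxation, in a model with stochastic rewards. Inequality (3) is a comparison in the same spirit.

*Known distributions.* Pollner, Saberi and Wikum (2025) obtain $7/8$ against optimum online with a different algorithm. Theorem 2 therefore simplifies the analysis of Hedge-and-Greed but does not give the best known ratio for that benchmark. They also give a simple $3/4$ rounding of a relaxation of optimum offline. In their model the second-stage distribution is known, whereas Algorithm 1 uses no information about it.

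## Appendix B. Deferred Proofs

### B.1 Proof of Proposition 1

We use the instance of FNS. There are $2n$ supply vertices of unit weight, and $n$ first-stage demand vertices adjacent to all of them. Each supply vertex has its own second-stage neighbor, which appears independently with probability $1/2$.

A policy that matches $m\le n$ vertices in the first stage earns at most $m+(2n-m)/2\le 3n/2$ in expectation. If $X$ second-stage vertices appear, the offline optimum is $n+\min\{X,n\}$. Hence

$$
\mathrm{OPT}_{\rm off}\ \ge\ 2n-\mathbb E|X-n|\ \ge\ 2n-\sqrt{n/2}.
$$

Letting $n\to\infty$ proves the bound. $\square$

### B.2 Derivation of the subroutine guarantee (4)

This subsection is used only for Theorem 2. As in FNS, the subroutine is the following published algorithm.

**Theorem (Sviridenko, Vondrák and Ward 2017, Theorem 3.1).** *Let a matroid, a nonnegative monotone submodular function $f$, and a linear function $\ell$ of arbitrary sign be given by oracles. Put $v=\max_j\max\{f(\{j\}),|\ell(j)|\}$. For every $\varepsilon'>0$, a randomized polynomial-time algorithm returns a base $U$ such that, with high probability, every base $O$ satisfies*

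$$
f(U)+\ell(U)\ \ge\ (1-1/e)f(O)+\ell(O)-O(\varepsilon')\,v .
$$

The complements of the bases of Section 4.1 are the bases of the dual of a transversal matroid. Our $f$ is an average of weighted rank functions of transversal matroids, so it is monotone and submodular. See Schrijver (2003) for both facts. We treat $f$ as given by an oracle; FNS evaluate it by sampling.

Let $S'$ be the set of supply vertices with a neighbor in $D_1$. Set $\ell(j)=-w_j$ on $S'$ and $\ell(j)=0$ elsewhere. Then $v\le\mathrm{OPT}_{\rm on}$, because $f(\{j\})\le V(\emptyset)$ for all $j$, and $w_j\le V(\{j\})$ for $j\in S'$.

Take $O=S\setminus A$ and $T=S\setminus U$. Both $A$ and $T$ lie in $S'$, so adding $w(S')$ to both sides gives, with high probability,

$$
V(T)\ \ge\ a+(1-1/e)\,b-O(\varepsilon')\,\mathrm{OPT}_{\rm on}.
$$

Repeating the algorithm and keeping the best output makes the failure probability at most $\varepsilon/2$. Since $V\ge0$, failure costs at most $(\varepsilon/2)\,\mathrm{OPT}_{\rm on}$ in expectation. Taking $\varepsilon'$ to be a sufficiently small multiple of $\varepsilon$ gives (4). $\square$
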